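\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathptmx}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
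\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Weak flatness and uniformization of singular $F$-split varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the normal projective globally $F$-split varieties on which all Frobenius pushforwards of the structure sheaf are weakly positive over the regular locus. No further assumption is made on the singularities. After a quasi-\'etale cover, the regular locus is a torus bundle over an ordinary abelian variety. If the singularities are strongly $F$-regular or isolated, the variety is a quasi-\'etale quotient of an ordinary abelian variety. When the $F$-signature exceeds $1/p$, it suffices to assume that the cotangent sheaf is semistable with vanishing first two Chern numbers. This is a positive characteristic counterpart of the theorems of Greb--Kebekus--Peternell and Lu--Taji, and it confirms an expectation of Langer in this range. Without the bound on the $F$-signature, we show that the expectation fails in every positive characteristic.
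\end{abstract}

\section*{Introduction}

By Yau's theorem, a smooth complex projective variety with vanishing first and second Chern classes is an \'etale quotient of an abelian variety. Greb, Kebekus and Peternell \cite{GKP} and Lu and Taji \cite{LT} extended this to klt varieties, with quasi-\'etale covers in place of \'etale ones. In positive characteristic, Mehta and Srinivas \cite{MS} proved that a smooth projective globally $F$-split variety with trivial tangent bundle is an \'etale quotient of an ordinary abelian variety. Ejiri and Yoshikawa \cite[Theorem~1.2]{EY} showed that numerical flatness of the tangent bundle is enough.

Langer \cite{La} recently introduced weakly flat bundles, which replace numerically flat bundles on the regular locus of a singular variety. He expects that a projective, globally $F$-split, strongly $F$-regular variety whose cotangent sheaf is weakly flat over the regular locus is a quasi-\'etale quotient of an ordinary abelian variety \cite[Remark~5.16]{La}. His results give this when the variety is already known to have a smooth quasi-\'etale cover \cite[Corollary~5.14 and Proposition~5.15]{La}.

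In this paper we solve the uniformization problem for singular $F$-split varieties. The cotangent sheaf turns out not to carry enough information, and one has to use the Frobenius pushforwards of the structure sheaf. Our main result is the following.

\begin{Theorem}\label{main1}
Let $X$ be a normal projective globally $F$-split variety of dimension $n\ge2$ over an algebraically closed field of characteristic $p>0$. Then the following conditions are equivalent:
\begin{enumerate}
\item For infinitely many $e$, the sheaf $F^e_*\cO_X$ is weakly positive over some big open subset of $X_{\reg}$.
\item For every $e\ge1$, the sheaf $F^e_*\cO_X$ is weakly flat over $X_{\reg}$.
\item There is a quasi-\'etale cover $Y\to X$ such that $Y_{\reg}$ is a torsor under a torus over an ordinary abelian variety.
\end{enumerate}
Suppose that these conditions hold. If $X$ is strongly $F$-regular, or $X$ is not uniruled, or $\dim X_{\sing}<(n-1)/2$, then $X$ has a quasi-\'etale cover by an ordinary abelian variety.
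\end{Theorem}

Nontrivial tori do occur, and the bound on $\dim X_{\sing}$ is optimal for threefolds (see Example~\ref{ex:join}). For smooth $X$ the theorem is \cite[Corollary~5.14]{La}. Toric fibrations over abelian varieties also appear in the results on normal crossing pairs in \cite[Theorem~5.1.1]{AWZ} and \cite[Theorem~1.4]{EY}, and in the study of polarized endomorphisms in characteristic zero \cite{MYY}. In Theorem~\ref{main1} neither a boundary divisor nor a resolution of singularities is given.

For strongly $F$-regular varieties a single pushforward suffices. Let $s(X)$ be the infimum of the $F$-signatures of the local rings of $X$ at closed points.

\begin{Theorem}\label{main2}
Let $X$ be as in Theorem~\ref{main1}, and assume that it is strongly $F$-regular. Fix an ample line bundle $H$. Then the following conditions are equivalent:
\begin{enumerate}
\item $X$ has a quasi-\'etale cover by an ordinary abelian variety.
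\item $F^e_*\cO_X$ is weakly positive over $X_{\reg}$ for some $e$ with $p^e>1/s(X)$.
\end{enumerate}
If $p>1/s(X)$, they are also equivalent to each of the following:
\begin{enumerate}\setcounter{enumi}{2}
\item $\Omega_X^{[1]}$ is weakly positive over $X_{\reg}$.
\item $\Omega_X^{[1]}$ is slope $H$-semistable and
\[
K_X\cdot H^{n-1}=\int_X\ch_2(\Omega_X^{[1]})H^{n-2}=0.
\]
\end{enumerate}
\end{Theorem}

Thus Langer's expectation is correct when $s(X)>1/p$. In general it is false.

\begin{Theorem}\label{main3}
Let $q=p^e>1$ and let $n\ge2$ be such that $q$ divides $n+2$. For a general form $f$ of degree $(n+2)/q$, the hypersurface
\[
X=\{x_0x_1\cdots x_{n+1}=f^q\}\subset\PP^{n+1}
\]
is globally $F$-split and strongly $F$-regular. The sheaf $\Omega_X^{[1]}$ is trivial, and $F^e_*\cO_X$ is weakly flat over $X_{\reg}$. However, no quasi-\'etale cover of $X$ is smooth.
\end{Theorem}

For $q=5$ and $n=3$ this is a singular mirror quintic. For $n=2$ and $q\in\{2,4\}$ we have $s(X)=1/q$, so the inequalities in Theorem~\ref{main2} cannot be replaced by weak ones.

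All three theorems rest on Theorem~\ref{thm:level}. It says that $F^e_*\cO_X$ is weakly flat exactly when $\mu_{p^e}^n$ acts freely on the regular locus of a quasi-\'etale cover, and that weak flatness of the cotangent sheaf is the case $e=1$. If this holds for all $e$, we obtain an action of a formal torus, twisted by a $p$-adic local system. The main difficulty in Theorem~\ref{main1} is that the monodromy of this local system can be infinite. To control it, we lift $X$ and all its quasi-\'etale covers to characteristic zero. There we combine theorems of Campana \cite{Ca} and Cadorel--Deng--Yamanoi \cite{CDY} with the Galois action on inertia groups.

Several steps adapt known ideas. The reduction to finite fields follows \cite{EY}, and the lifting is a singular version of the canonical lifting in \cite[Appendix]{MS}. Sannai and Tanaka \cite{ST} studied decompositions of $F^e_*\cO_X$ into line bundles on smooth varieties. Singular K3 surfaces with trivial tangent sheaf are known from the theory of Enriques surfaces in characteristic two \cite{Sch}, and $\mu_q$-actions on singular K3 surfaces were studied by Matsumoto \cite{Mat}.

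\medskip

Section~1 collects facts on weakly flat bundles and torsion line bundles. In Section~2 we study a single Frobenius pushforward and prove Theorems~\ref{main2} and~\ref{main3}. Section~3 contains the lifting and the study of monodromy. Theorem~\ref{main1} is proved in Section~4.

\subsection*{Notation}

We work over an algebraically closed field $k$ of characteristic $p>0$. We write $F$ for the absolute Frobenius morphism and $q$ for $p^e$. Throughout, $X$ is a normal projective variety of dimension $n\ge2$ with an ample line bundle $H$. Degrees and slope semistability refer to $H$, and Chern numbers are understood as in \cite{La}. We abbreviate ``globally $F$-split'' to ``$F$-split''.

An open subset is \emph{big} if its complement has codimension at least two. We denote by $j:U\hookrightarrow X$ a smooth big open subset, and we set $\Omega_X^{[1]}=j_*\Omega_U$. A vector bundle $\cE$ on $U$ is \emph{weakly positive over $U$} if for each $a>0$ some $\Sym^{ab}\cE\otimes H^b$ with $b>0$ is globally generated on $U$. It is \emph{weakly flat} if this holds for both $\cE$ and $\cE^*$. For a reflexive sheaf on $X$ these terms refer to its restriction to $U$.

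A \emph{quasi-\'etale cover} is a finite surjective morphism of normal varieties which is \'etale in codimension one. A \emph{cover of $U$} is a connected finite \'etale cover. By purity, covers $U'$ of $U$ correspond to quasi-\'etale covers $X'$ of $X$. We have $H^0(U',\cO)=k$ and $\Pic U'=\Cl X'$. If $X$ is $F$-split, then so is $X'$. The diagonalizable group scheme with character group $M$ is denoted by $D(M)$.

\section{Preliminaries}

Let $I$ be the ideal of the diagonal in $U\times U$. We set
\[
\cA_e:=F^e_*\cO_U,\qquad
\cP_e:=F^{e*}\cA_e\simeq\cO_U\otimes_{\cO_U^q}\cO_U=\cO_{U\times U}/I^{[q]}.
\]
These bundles commute with \'etale base change, and we use the same symbols on covers of $U$. The graded algebra of the $I$-adic filtration of $\cP_e$ is the quotient of $\Sym\Omega_U$ by the $q$-th powers of linear forms. So the graded pieces are locally free quotients of tensor powers of $\Omega_U$, and their determinants are powers of $\omega_U$.

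We need the following results of \cite{La}.

\begin{Theorem}[Langer]\label{thm:langer}
\begin{enumerate}
\item Weakly flat bundles on $U$ form a neutral Tannakian category. Its morphisms, kernels, cokernels and tensor products are those of coherent sheaves.
\item Weak flatness is preserved by pullback and descends along finite flat surjections. Numerically flat bundles on projective varieties are weakly flat.
\item A bundle $\cE$ on $U$ is weakly flat if and only if $j_*\cE$ is strongly semistable of degree zero and $\int_X\ch_2(j_*\cE)H^{n-2}=0$. In this case the family $\{j_*F^{a*}\cE\}_{a\ge0}$ is bounded.
\item Let $X$ be $F$-split. If $\cA_e$ is weakly positive over $U$, then $\cA_e$ and $\Omega_U$ are weakly flat. If $\Omega_U$ is weakly positive over $U$, then it is weakly flat.
\end{enumerate}
\end{Theorem}

Here (1) is \cite[Proposition~5.3]{La}, and (2) follows from \cite[Lemmas~2.6 and~3.2]{La} and weak positivity of nef bundles. For (3) and (4) see \cite[Theorem~5.7 and Proposition~5.15]{La} and their proofs.

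The argument in the next lemma is due to Mehta and Ramanathan \cite{MR}.

\begin{Lemma}\label{lem:MR}
If $\Omega_X^{[1]}$ is semistable of degree zero, then all the sheaves $j_*\Omega_U^r$ and $j_*\cP_e$ are strongly semistable of degree zero.
\end{Lemma}

\begin{proof}
Reflexive tensor products of strongly semistable sheaves are strongly semistable, by \cite[Theorem~6.1]{La04} applied on an alteration. Suppose that $\cE$ is a semistable sheaf of smallest rank whose Frobenius pullback is not semistable. By Cartier descent, the canonical connection does not preserve the maximal destabilizing subsheaf $\cE'\subset F^*\cE$. On a big open subset this gives a nonzero map $\cE'\otimes(F^*\cE/\cE')^*\to\Omega_U$. The Harder--Narasimhan factors of $F^*\cE$ are strongly semistable by minimality. So the source has positive minimal slope, a contradiction.

Hence all tensor powers of $\Omega_U$ are strongly semistable of degree zero. The same then holds for their quotients of degree zero and for extensions of such quotients.
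\end{proof}

We call a bundle $\cE$ on $U$ \emph{essentially finite} if some $F^{b*}\cE$ becomes trivial on a cover of $U$. Such a bundle is weakly flat by Theorem~\ref{thm:langer}(2). If $F^{a*}\cE\simeq F^{b*}\cE$ for some $a>b$, then $\cE$ is essentially finite by \cite[Satz~1.4]{LS}.

\begin{Lemma}\label{lem:split}
Let $X$ be $F$-split and let $\cE$ be a bundle on $U$ such that $F^{b*}\cE$ is trivial. Then $\cE$ is a direct sum of line bundles of order dividing $p^b$.
\end{Lemma}

\begin{proof}
Let $G\subset\GL_r$ be the Tannaka group of the weakly flat bundle $\cE$. There is a $G$-torsor $P\to U$ whose associated bundle functor is fully faithful and sends the standard representation to $\cE$. The $b$-th Frobenius twist of this representation is sent to a trivial bundle, so it is trivial. Hence $G$ lies in the $b$-th Frobenius kernel of $\GL_r$.

It follows that $p^b$-th powers of functions on $P$ are $G$-invariant. So $h\mapsto h^{p^b}$ is an $\cO_U$-linear map $\cO_P\to F^b_*\cO_U$ preserving $1$. Composing it with a Frobenius splitting, we see that $\cO_U\to\cO_P$ splits. By full faithfulness, the trivial representation is a direct summand of the regular one. Thus $G$ is linearly reductive. Being connected, it is diagonalizable by Nagata's theorem \cite[IV, \S3, 3.6]{DG}.
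\end{proof}

\begin{Lemma}\label{lem:torsion}
Let $X$ be $F$-split. Each $L\in\Pic(U)[q]$ is isomorphic to a unique subsheaf of $\cA_e$. The sum of these subsheaves is direct, and it is a graded subalgebra and a direct summand of $\cA_e$. Pullback to covers of $U$ is injective on $\Pic(U)[q]$. Moreover, $\Pic(U)[q]\simeq(\ZZ/q)^n$ if and only if $\cA_e$ is a direct sum of torsion line bundles.
\end{Lemma}

\begin{proof}
For a torsion line bundle $L$, the space $\Hom(L,\cA_e)=H^0(U,L^{-q})$ is one-dimensional if $L^q$ is trivial, and it is zero otherwise. This gives the subsheaves and shows that the product of $L$ and $L'$ in $\cA_e$ is $L\otimes L'$.

A splitting $\cA_e\to\cO_U$ vanishes on every nontrivial $L$. Together with multiplication it defines a map $\cA_e\to\mathcal Hom(L^{-1},\cO_U)=L$. This map is the identity on $L$ and vanishes on every $L'\ne L$. So $\bigoplus L$ is a direct summand of $\cA_e$. Injectivity of pullback follows, since $h^0(\cA_e)=1$ on every cover.

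In particular, $|\Pic(U)[q]|\le q^n$, with equality exactly when $\cA_e$ is a sum of torsion line bundles. Since also $|\Pic(U)[p]|\le p^n$, equality means that $\Pic(U)[q]\simeq(\ZZ/q)^n$.
\end{proof}

\section{Weak flatness of a single Frobenius pushforward}

In the first three subsections $X$ is assumed to be $F$-split.

\subsection{The essentially finite case}

\begin{Lemma}\label{lem:finite}
The following conditions are equivalent:
\begin{enumerate}
\item $\cP_e$ is essentially finite.
\item $\Pic(U')[q]\simeq(\ZZ/q)^n$ for some cover $U'$ of $U$.
\item $F^*\cP_e\simeq\cP_e$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Under (1), the bundle $\cA_e$ is essentially finite, so (2) follows from Lemmas~\ref{lem:split} and~\ref{lem:torsion}.

Assume (2). By Lemma~\ref{lem:torsion} we may take $U'$ to be Galois. Then $\cA_e=\bigoplus L$ on $U'$, and the Galois group permutes the summands. The counit $F^{e*}\cA_e\to\cO_{U'}$ maps each $F^{e*}L$ isomorphically onto $\cO_{U'}$. So on $U'$ the bundle $\cP_e$ has a basis permuted by the Galois group. The isomorphism $F^*\cP_e\to\cP_e$ defined by this basis descends to $U$, which proves (3). We have already noted that (3) implies (1).
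\end{proof}

An extension of trivial bundles on $U$ need not be weakly flat (see \cite[Section~6.2]{La}). So the next lemma does not follow formally from the filtration of $\cP_1$. We use partial connections, as in \cite[Lemma~3.1]{Be}.

\begin{Lemma}\label{lem:jets}
If $\Omega_U$ is essentially finite, then so is $\cP_1$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:split}, after passing to a cover we have $\Omega_U=L_1\oplus\dots\oplus L_n$, where each $L_i$ has $p$-power order. The Frobenius splitting gives a nonzero section of $\omega_U^{1-p}$. Hence $\omega_U=\bigotimes L_i$ is trivial.

Let $d_i:\cO_U\to L_i$ be the components of $d$. By an $i$-connection on a line bundle $N$ we mean an additive map $\nabla_i:N\to L_i\otimes N$ satisfying the Leibniz rule with respect to $d_i$. For $l\ne i$, the composition
\[
L_l\xrightarrow{\ d\ }\Omega_U^2\longrightarrow L_i\otimes L_l
\]
is an $i$-connection on $L_l$. Since $L_i\simeq\bigotimes_{l\ne i}L_l^{-1}$, the bundle $L_i$ has an $i$-connection too. Thus every $L^a:=\bigotimes L_l^{a_l}$ has an $i$-connection for every $i$.

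For $0\le a_1,\dots,a_n<p$, the operator $\nabla_1^{a_1}\cdots\nabla_n^{a_n}:\cO_U\to L^a$ is $\cO_U^p$-linear of order at most $|a|$. It therefore defines a linear map $\cP_1\to L^a$ which kills $I^{|a|+1}$. The graded piece of $\cP_1$ of degree $|a|$ is the sum of the $L^b$ with $|b|=|a|$ and all $b_i<p$. On this piece our map is the projection to $L^a$ multiplied by the unit $a_1!\cdots a_n!$. Hence $\cP_1\to\bigoplus_aL^a$ is an isomorphism.
\end{proof}

\subsection{Specialization to finite fields}

\begin{Proposition}\label{prop:special}
Assume that $\Omega_U$ is weakly flat. If $e=1$, or if $\cP_e$ is weakly flat, then $F^*\cP_e\simeq\cP_e$.
\end{Proposition}

\begin{proof}
Choose a model $j:\cU\hookrightarrow\cX$ of $U\subset X$, together with $H$, over a smooth affine $\mathbb F_p$-variety $S$ whose function field is contained in $k$. The bundle $\cP_e$ has the model $\cO_{\cU\times_S\cU}/I^{[q]}$. After shrinking $S$ we may assume the following.
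\begin{enumerate}
\item $\cX$ is flat and projective over $S$, with normal integral $F$-split geometric fibers. The subset $\cU$ is smooth over $S$ and big in every fiber.
\item The reflexive cotangent sheaf of every geometric fiber is semistable of degree zero.
\item The sheaf $j_*\mathcal Hom(F^*\cP_e,\cP_e)$ is flat over $S$ with reflexive fibers, and its space of sections commutes with base change.
\end{enumerate}
Put $\cE=\Omega_{\cU/S}$ if $e=1$, and $\cE=\cP_e$ otherwise. Fix a closed point $s\in S$. We claim that the sheaves $\cE_a:=j_{s*}F^{a*}\cE_s$, for $a\ge0$, form a bounded family.

They are geometrically semistable by Lemma~\ref{lem:MR}. We may assume that $\dim S>0$. Choose a discrete valuation ring $R$ of the function field of $S$ dominating $\cO_{S,s}$. The direct image of $F^{a*}\cE$ from $\cU_R$ to $\cX_R$ is coherent and flat over $R$. By left exactness, its closed fiber embeds in the base change of $\cE_a$, with cokernel of dimension at most $n-2$. Its generic fiber has one of finitely many Hilbert polynomials, by Theorem~\ref{thm:langer}(3). So the two leading coefficients of the Hilbert polynomial of $\cE_a$ take finitely many values, and the third is bounded below. Semistable reflexive sheaves with these properties form a bounded family \cite[Theorem~4.4]{La04}. This proves the claim.

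All the $\cE_a$ are defined over the finite field $k(s)$, so two of them are isomorphic. Thus $\cE_{\bar s}$ is essentially finite. Lemmas~\ref{lem:jets} and~\ref{lem:finite} give an isomorphism $F^*\cP_e\simeq\cP_e$ on $\cU_{\bar s}$. After a finite extension of the constants of $S$, it is defined over $k(s)$. By (3) it lifts to a homomorphism on $\cU$. On $U$ the determinant of this homomorphism is a nonzero section of a line bundle of degree zero, so it vanishes nowhere.
\end{proof}

\begin{Theorem}\label{thm:level}
Let $X$ be $F$-split and fix $e\ge1$. Then the following conditions are equivalent:
\begin{enumerate}
\item $F^e_*\cO_X$ is weakly positive over some big open subset of $X_{\reg}$.
\item $\Cl(Y)[q]\simeq(\ZZ/q)^n$ for some quasi-\'etale cover $Y\to X$.
\item Some quasi-\'etale cover $Y$ of $X$ has a $\mu_q^n$-action which is free on $Y_{\reg}$.
\item $F^e_*\cO_X$ is weakly flat over $X_{\reg}$.
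\end{enumerate}
For $e=1$ they are also equivalent to each of the conditions $(3)$ and $(4)$ of Theorem~\ref{main2}.
\end{Theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ follows from Theorem~\ref{thm:langer}(4), Proposition~\ref{prop:special} and Lemma~\ref{lem:finite}.

Assume (2). Lemma~\ref{lem:torsion}, applied on $Y_{\reg}$, gives a grading
\begin{equation}\label{eq:grading}
\cO_Y^{1/q}=F^e_*\cO_Y=\bigoplus_{L\in\Cl(Y)[q]}L.
\end{equation}
Taking $q$-th powers, we obtain a grading of the sheaf of $k$-algebras $\cO_Y$ with degree zero part $\cO_Y^q$. This is an action of $D(\Cl(Y)[q])\simeq\mu_q^n$. It is free on $Y_{\reg}$, because there the multiplication maps between the graded pieces are isomorphisms.

Assume (3). The $e$-th relative Frobenius of $Y_{\reg}$ factors through the quotient by $\mu_q^n$, and both maps have degree $q^n$. So this Frobenius is a $\mu_q^n$-torsor, and $\cP_e$ is trivial on $Y_{\reg}$. Hence $\cA_e$ is essentially finite on $X_{\reg}$, which gives (4). Clearly (4) implies (1).

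By Theorem~\ref{thm:langer} and Lemma~\ref{lem:MR}, each of the conditions (3) and (4) of Theorem~\ref{main2} says that $\Omega_{X_{\reg}}$ is weakly flat. This follows from the present condition (4) by Theorem~\ref{thm:langer}(4). Conversely, it implies the present condition (2) for $e=1$, by Proposition~\ref{prop:special} and Lemma~\ref{lem:finite}.
\end{proof}

\subsection{Strongly $F$-regular varieties}

We use three properties of the $F$-signature. It is lower semicontinuous \cite{Po}, so $s(X)>0$ for strongly $F$-regular $X$. A quasi-\'etale cover $Y$ of such an $X$ is strongly $F$-regular, and $s(Y)\ge s(X)$ by the transformation rule of \cite{CST}. Finally, the torsion subgroup of the class group of a strongly $F$-regular local ring $R$ has order at most $1/s(R)$ \cite{Ma}.

\begin{proof}[Proof of Theorem~\ref{main2}]
An ordinary abelian variety of dimension $n$ satisfies condition (2) of Theorem~\ref{thm:level} for every $e$. So (1) implies all the other conditions. If $p>1/s(X)$, then each of (3) and (4) implies (2) with $e=1$, by the same theorem.

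Assume (2) and take $Y$ with $\Lambda:=\Cl(Y)[q]\simeq(\ZZ/q)^n$. Let $y\in Y$ be a closed point. The image of $\Lambda$ in $\Cl(\cO_{Y,y})$ is a $p$-group of order at most $1/s(X)<q$, so it is killed by $q/p$. Hence every element of $\Lambda[p]=(q/p)\Lambda$ is Cartier at $y$. By \eqref{eq:grading} for $e=1$, the sheaf $F_*\cO_Y$ is free at $y$. Kunz's theorem now shows that $Y$ is smooth. By the theorem of Ejiri and Yoshikawa, in the form \cite[Corollary~5.14]{La}, the variety $Y$ has a finite \'etale cover by an ordinary abelian variety.
\end{proof}

\begin{Remark}
The same proof shows that (3) implies (1) whenever $X$ has only quotient singularities by groups of order prime to $p$. Indeed, the local class groups of $Y$ then have no $p$-torsion.
\end{Remark}

\subsection{Calabi--Yau hypersurfaces with trivial tangent sheaf}

\begin{proof}[Proof of Theorem~\ref{main3}]
By Bertini's theorem we may assume that $\{fx_0\cdots x_{n+1}=0\}$ is a simple normal crossing divisor. Let $x\in X$ be a closed point at which exactly $r$ coordinates vanish. If $r=0$, then $X$ is smooth at $x$ by the Jacobian criterion. If $r\ge1$, then $f(x)=0$, and in suitable formal coordinates $X$ is given by $y_1\cdots y_r=z^q$. Thus
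\begin{equation}\label{eq:toric}
\widehat\cO_{X,x}\simeq k[[u_1^q,\dots,u_r^q,\,u_1\cdots u_r,\,u_{r+1},\dots,u_n]].
\end{equation}
This ring is a direct summand of $k[[u_1,\dots,u_n]]$, so it is strongly $F$-regular. It is regular only for $r=1$. In particular, the connected scheme $X$ is a normal variety.

Since $f^q\in(x_0^p,\dots,x_{n+1}^p)$, the monomial $(x_0\cdots x_{n+1})^{p-1}$ has coefficient $1$ in $(x_0\cdots x_{n+1}-f^q)^{p-1}$. So $X$ is $F$-split by Fedder's criterion \cite{Fe}.

As $q$ divides $n+2$, we can form the quotient by the diagonal subgroup
\[
G=\{(\zeta_0,\dots,\zeta_{n+1})\in\mu_q^{n+2}:\zeta_0\cdots\zeta_{n+1}=1\}/\mu_q\simeq\mu_q^n.
\]
It acts on $X$ by scaling the coordinates, because $f^q$ is a polynomial in the $x_i^q$. At a point of $X_{\reg}$ at least $n+1$ coordinates are nonzero. On the scheme-theoretic stabilizer the corresponding $\zeta_i$ are all equal to some $\zeta$, and the remaining one equals $\zeta^{-n-1}=\zeta$. So the action is free on $X_{\reg}$. Hence $\Lie G$ trivializes the tangent bundle of $X_{\reg}$, and $F^e_*\cO_X$ is weakly flat over $X_{\reg}$ by Theorem~\ref{thm:level}.

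Since $n\ge2$, there is a point $x$ with $r=2$. The inclusion of \eqref{eq:toric} in $k[[u_1,\dots,u_n]]$ is finite and purely inseparable. By purity and topological invariance of the \'etale site, the regular locus of $\Spec\widehat\cO_{X,x}$ is simply connected. Therefore every quasi-\'etale cover of $X$ is \'etale over $x$, and so it is singular.
\end{proof}

For $n=2$ and $q=2$ we obtain a quartic surface with twelve $A_1$-points, and for $q=4$ one with six $A_3$-points. We do not know whether Langer's expectation can fail when $p>n+2$.

\section{Canonical lifting and $p$-adic monodromy}\label{sec:lift}

Throughout this section $X$ is $F$-split and satisfies the conditions of Theorem~\ref{thm:level} for every $e$. These assumptions pass to quasi-\'etale covers. We put $U=X_{\reg}$ and $\pi=\pi_1^{\text{\'et}}(U)$. We denote by $\widetilde X$ the limit of all pointed Galois quasi-\'etale covers $X'$ of $X$.

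\subsection{The action of a formal torus}

By Lemma~\ref{lem:torsion}, the group $\Lambda=\varinjlim\Cl(X')[p^\infty]$ is isomorphic to $(\QQ_p/\ZZ_p)^n$. The decompositions \eqref{eq:grading} combine to a grading of the perfection
\begin{equation}\label{eq:perf}
\cO_{\widetilde X}^{\perf}=\bigoplus_{\lambda\in\Lambda}\cO_\lambda,\qquad\cO_0=\cO_{\widetilde X}.
\end{equation}
The group $\pi$ permutes the summands through its action on $\Lambda$.

Let $V\simeq\ZZ_p^n$ be the Tate module of $\Lambda$, and put $G_e=D(V/qV)\simeq\mu_q^n$. As in the proof of Theorem~\ref{thm:level}, the group $G_e$ acts on every sufficiently large $X'$, freely on the regular locus. These actions commute with the maps between covers. They are compatible with the inclusions $G_e\subset G_{e+1}$, because $p$-th powers of sections of $\cO_\lambda$ lie in $\cO_{p\lambda}$.

\begin{Lemma}\label{lem:theta}
On every sufficiently large $X'$, the group $G_e$ fixes the class of $H$ in the Picard scheme. The group scheme $\widehat G_e$ of lifts of elements of $G_e$ to $H$ is a diagonalizable extension of $G_e$ by $\Gm$.
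\end{Lemma}

\begin{proof}
Take $X'$ on which $G_e$ acts. The rule $g\mapsto g^*H\otimes H^{-1}$ is a crossed homomorphism $\varphi$ from $G_e$ to the $e$-th Frobenius kernel $Q$ of $\Pic_{X'/k}$. Since $X'$ is $F$-split, Frobenius is bijective on $H^1(X',\cO)=\Lie Q$. So $Q$ is diagonalizable and its automorphism group scheme is \'etale. Thus $G_e$ acts trivially on $Q$, and $\varphi$ is a homomorphism.

There is a functorial isomorphism $\Hom(G_e,\Pic_{X'/k})\simeq H^1(X',V/qV)$ (see \cite[III, Proposition~4.16]{Mi}). Hence $\varphi$ vanishes on a finite \'etale cover of $X'$, and on all further covers.

On such a cover $\widehat G_e$ is a central extension of $G_e$ by $\Gm$. Its commutator is a homomorphism from the connected group $G_e$ to its \'etale Cartier dual, so it is trivial. A commutative extension of diagonalizable groups over $k$ is diagonalizable.
\end{proof}

The group $\widehat G_e$ does not depend on $X'$, and $\widehat G_e\subset\widehat G_{e+1}$. The limit of the character groups is an extension of $\pi$-modules
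\[
0\longrightarrow V\longrightarrow\widehat V\longrightarrow\ZZ\longrightarrow0,
\]
and $\widehat G_e=D(\widehat V/qV)$. A choice of an isomorphism $\widehat V\simeq\ZZ_p^n\oplus\ZZ$ compatible with this extension gives a continuous representation
\[
\rho_H:\pi\longrightarrow\ZZ_p^n\rtimes\GL_n(\ZZ_p)\subset\GL_{n+1}(\ZZ_p).
\]

\subsection{Lifting to characteristic zero}

Let $W=W(k)$ be the ring of Witt vectors and let $K$ be its fraction field.

\begin{Proposition}\label{prop:lift}
The variety $X$ lifts to a flat projective $W$-scheme $\cX$ with the following property. Every Galois quasi-\'etale cover $X'\to X$ lifts, together with the action of its Galois group, to a finite morphism $\cX'\to\cX$ with $\cX'$ flat over $W$. These liftings are compatible with the maps between covers.
\end{Proposition}

\begin{proof}
Let $\Spec R\subset X$ be an affine open subset, with preimages $\Spec R'\subset X'$ and $\Spec\widetilde R\subset\widetilde X$. Put $B=\widetilde R^{\perf}$. The grading \eqref{eq:perf} is a coaction $B\to B[\Lambda]$, where $B[\Lambda]$ is the group algebra.

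Since $B$ is perfect, for any $\ZZ/p^m$-algebra $C$ every homomorphism $B\to C/p$ lifts uniquely to a homomorphism $W_m(B)\to C$. So the coaction lifts uniquely to
\[
W_m(B)\longrightarrow W_m(B)[\Lambda].
\]
By uniqueness, this lift is again a coaction, that is, a $\Lambda$-grading of $W_m(B)$. For the same reason $W_m(k)$ has degree zero, and the grading is compatible with change of $m$, with localization on $X$ and with the action of $\pi$.

Let $\tau$ be the projection onto the degree zero part. It commutes with $\pi$, so it preserves $W_m(R'^{\perf})$, which is the ring of invariants of an open subgroup. Set
\[
R'_m:=\tau\bigl(W_m(R'^{\perf})\bigr)=W_m(R'^{\perf})\cap W_m(B)_0.
\]
This is a subring and a $W_m(k)$-module direct summand of $W_m(R'^{\perf})$. Hence it is flat over $W_m(k)$, and we have $R'_{m+1}/p^m=R'_m$ and $R'_1=R'$. These rings define compatible flat formal liftings of all the $X'$ and of their Galois actions. By Nakayama's lemma they are finite over the formal lifting of $X$.

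By Grothendieck's existence theorem, it remains to lift an ample line bundle on $X$. Put $\widehat R=\varprojlim R_m$, so that $\tau:W(R^{\perf})\to\widehat R$ is a retraction. For $u\in R^\times$ choose a lift $\hat u\in\widehat R$, and let $[u]$ be the Teichm\"uller lift. Then $([u]/\hat u)^p\in1+p^2W(R^{\perf})$, so we can set
\[
\ell(u)=\hat u^{\,p}\exp\bigl(\tau\log(([u]/\hat u)^p)\bigr)\in\widehat R^\times.
\]
This element does not depend on $\hat u$, since $\tau$ is additive and is the identity on $\widehat R$. Hence $\ell$ is multiplicative, and $\ell(u)$ reduces to $u^p$. Applying $\ell$ to transition functions of $H$ gives a lifting of $H^p$.
\end{proof}

\subsection{Representations of the fundamental group}

Let $Y$ be a smooth complex projective variety with a simple normal crossing divisor $\Delta$. The variety $Y\setminus\Delta$ is \emph{special} in the sense of Campana if no line bundle $L\subset\Omega_Y^r(\log\Delta)$ with $r>0$ has Iitaka dimension $r$.

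\begin{Theorem}\label{thm:special}
If $Y\setminus\Delta$ is special, then every complex linear representation of its fundamental group has virtually nilpotent image. If moreover $\Delta=0$, the image is virtually abelian.
\end{Theorem}

The first assertion is \cite[Theorem~A]{CDY} and the second is \cite[Theorem~7.8]{Ca}.

\begin{Proposition}\label{prop:monodromy}
Let $\rho:\pi\to\GL_N(\ZZ_p)$ be a continuous representation. After replacing $X$ by a quasi-\'etale cover, there is a morphism $a:U\to A$ to an abelian variety such that $\rho$ factors through $a_*:\pi\to\pi_1(A)$.
\end{Proposition}

\begin{proof}
Put $\Gamma=\rho(\pi)$. Let $\cU\subset\cX$ be the smooth locus of the lifting from Proposition~\ref{prop:lift}. Its special fiber is $U$. Each $\cX'$ is flat and projective with normal integral special fiber, so $\cX'$ and $\cX'_{\bar K}$ are normal and integral. The branch locus of $\cX'\to\cX$ is closed and misses $U$. By properness it has codimension at least two in both fibers. So $\cX'\to\cX$ is \'etale over $\cU$, by purity. We obtain homomorphisms
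\[
\pi_1(\cU_{\bar K})\longrightarrow\pi_1(\cU_K)\longrightarrow\pi_1(\cU)\longrightarrow\pi.
\]
Their composite is surjective, and the last one is a retraction of the natural map $\pi\to\pi_1(\cU)$. We regard $\rho$ as a representation of each of these groups. Its image is always $\Gamma$.

Lift the equations of a general complete intersection curve in $U$ of high degree. This gives a smooth projective $W$-curve $\cC\subset\cU$. The possible lifts are Zariski dense in the linear systems on $\cX_K$, so we may assume that $\cC_K$ is general.

\emph{Step 1: $\Gamma$ is virtually nilpotent.}
Let $L\subset\Omega^r_{\cU_{\bar K}}$ be a line bundle. After a finite extension of $W$, its saturation extends to a saturated invertible subsheaf of $\Omega^r_{\cU/W}$. The restriction of this sheaf to $U$ maps nontrivially to $\Omega_U^r$, so it has nonpositive degree by Lemma~\ref{lem:MR}. Computing degrees on $\cC$ shows that $\deg L\le0$. Hence every power of $L$ has at most a one-dimensional space of sections on $\cU_{\bar K}$.

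Let $Y\to\cX_K$ be a log resolution which is an isomorphism over $\cU_K$, with boundary $\Delta=Y\setminus\cU_K$. We have shown that no line bundle in $\Omega^r_{Y_{\bar K}}(\log\Delta)$ has positive Iitaka dimension. This property and the \'etale fundamental group are invariant under change of algebraically closed field of characteristic zero. We may therefore pass to a model over $\CC$, where both $Y\setminus\Delta$ and $Y$ are special. Embed $\QQ_p$ in $\CC$. By Theorem~\ref{thm:special}, a dense subgroup of $\Gamma$ is virtually nilpotent, and hence so is $\Gamma$. Replacing $X$ by a cover, we may assume that $\Gamma$ is a torsion-free nilpotent pro-$p$ group.

\emph{Step 2: $\rho$ is unramified along $\Delta$.}
Let $K'/K$ be a finite extension over which the components of $\Delta$ are geometrically irreducible. Let $\gamma\in\Gamma$ be the image of a generator of the inertia group of one component. The decomposition group acts on the inertia group through the cyclotomic character of $K'$. The $p$-part of this character is nontrivial, since $K'$ is discretely valued. As $\rho$ maps all of $\pi_1(\cU_{K'})$ into $\Gamma$, there are $g\in\Gamma$ and $c\in\ZZ_p^\times$ with
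\[
g\gamma g^{-1}=\gamma^c,\qquad c\ne1.
\]
The $m$-fold commutator $[g,[g,\dots,[g,\gamma]]]$ equals $\gamma^{(c-1)^m}$. Since $\Gamma$ is nilpotent and torsion-free, we get $\gamma=1$.

By purity, $\rho$ factors through $\pi_1(Y_{\bar K})$. So $\Gamma$ is virtually abelian by Theorem~\ref{thm:special}. We pass to a further cover and repeat the argument. Now $\Gamma$ is abelian and torsion-free, and $\pi_1(\cU_{\bar K})\to\Gamma$ factors through a homomorphism $\psi:T_pB\to\Gamma$, where $B$ is the Albanese variety of $Y$.

\emph{Step 3: reduction modulo $p$.}
The abelian variety $B$ is a quotient of the Jacobian of $\cC_K$, so it extends to an abelian scheme $\cB$ over $W$. Fix $u\in\cU(W)$. By the N\'eron mapping property, the Albanese map based at $u$ extends to $\cU\to\cB$. Let $a:U\to A$ be its special fiber.

The map $\psi$ is $\Gal(\bar K/K)$-invariant, because $\rho$ is defined on $\pi_1(\cU_K)$ and $\Gamma$ is abelian. By Tate's theorem \cite[Theorem~4]{Ta}, it comes from a homomorphism of $p$-divisible groups $\cB[p^\infty]\to\Gamma\otimes\QQ_p/\ZZ_p$. So it factors through the Tate module of the \'etale quotient of $\cB[p^\infty]$. This module is the maximal pro-$p$ quotient of $\pi_1(\cB)=\pi_1(A)$.

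The resulting homomorphism $\pi_1(\cU)\to\pi_1(A)\to\Gamma$ agrees with $\rho$ on the image of $\pi_1(\cU_{\bar K})$. That image is all of $\pi_1(\cU)$. Indeed, $\pi_1(\cU_K)$ surjects onto $\pi_1(\cU)$, and $u_*\Gal(\bar K/K)$ maps trivially since $\Spec W$ is simply connected. Restricting to $\pi$ finishes the proof.
\end{proof}

\section{Torus bundles over ordinary abelian varieties}

Until the proof of Theorem~\ref{main1} we keep the assumptions and notation of Section~\ref{sec:lift}. We apply Proposition~\ref{prop:monodromy} to $\rho_H$. After replacing $X$ by a quasi-\'etale cover, we may assume that $\rho_H$ is trivial modulo $p^2$ and factors through $\pi_1(A)$, where $a:U\to A$ is the Albanese morphism of $U=X_{\reg}$. We will show that $a$ is a torsor under a torus.

\subsection{The Albanese morphism}

By its universal property, $a$ does not lift along any isogeny $A'\to A$ of degree greater than one. This has three consequences. First, $\pi\to\pi_1(A)$ is surjective. Second, $A$ is ordinary. Indeed, otherwise there is an isogeny onto $A$ with kernel $\alpha_p$, whereas $H^1(U,\alpha_p)=0$ because $H^0(U,\cO)=k$ and Frobenius is injective on $H^1(U,\cO)$. Third, isogenies with kernel $\mu_p$ show that $\Pic(A)[p]\to\Pic(U)$ is injective.

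By Lemma~\ref{lem:torsion}, the Tate module $V_A$ of $\Pic(A)[p^\infty]$ is therefore a saturated submodule of $V$ of rank $\dim A$. Put
\[
d=n-\dim A,\qquad N=V/V_A\simeq\ZZ_p^d,\qquad\widehat N=\widehat V/V_A.
\]
For $A$ itself, the grading \eqref{eq:grading} corresponds to the translation action of the Frobenius kernel $A[F^e]=D(V_A/qV_A)$. Pullback by $a$ respects the gradings, by the uniqueness in Lemma~\ref{lem:torsion}. So $a$ is equivariant for the surjection $G_e\to A[F^e]$ on every cover on which $G_e$ acts. Passing to Lie algebras shows that $a$ is smooth.

Let $A_e\to A$ be the Galois cover defined by $\rho_H$ modulo $q$. Let $X_e\to X$ be the quasi-\'etale cover corresponding to $U_e=U\times_AA_e$. Since $\pi_1(U_e)$ acts trivially on $\widehat V/qV$, the action of $\widehat G_e$ descends to $(X_e,H)$. The map $U_e\to A_e$ is equivariant, with $\widehat G_e$ acting on $A_e$ through $A[F^e]=A_e[F^e]$.

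Let $Z$ be the normalization of the closure of the graph of $a$ in $X\times A$. We denote its projections by $\sigma:Z\to X$ and $a:Z\to A$. Then $\sigma$ is an isomorphism over $U$. The variety $Z_e=Z\times_AA_e$ is the normalization of $X\times A$ in $k(X_e)$, so it maps to $X_e$.

An action of an infinitesimal group need not lift to a normalization. The next proof uses all the $G_e$ at once, following Seidenberg's argument for derivations \cite{Se}.

\begin{Lemma}\label{lem:seidenberg}
The action of $G_e$ on $U_e$ extends to $Z_e$.
\end{Lemma}

\begin{proof}
Put $E=\bigcup_ek(X_e)$ and write $\cO(G_e)=k[t_1,\dots,t_n]/(t_1^q,\dots,t_n^q)$, compatibly in $e$. The actions combine to a ring homomorphism $\theta:E\to E[[t]]$. Take affine open subsets of $X$ and $A$. Let $R\subset E$ be the ring generated by the coordinate rings of their preimages in all the $X_e$ and $A_e$. Then $R$ has fraction field $E$ and $\theta(R)\subset R[[t]]$. The integral closure $\bar R$ of $R$ is the coordinate ring of the corresponding open subset of $\varprojlim Z_e$.

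Let $h\in\bar R$ and choose $0\ne b\in R$ with $bh^i\in R$ for all $i\ge0$. Let $O$ be the localization of $\bar R$ at a prime of height one. It is a discrete valuation ring, because the maps $Z_e\to Z$ are \'etale. We have $\theta(b)\theta(h)^i\in O[[t]]$ for all $i$. As $O[[t]]$ is noetherian and normal, this implies $\theta(h)\in O[[t]]$. The ring $\bar R$ is the intersection of the rings $O$, so $\theta(\bar R)\subset\bar R[[t]]$. Reducing modulo the $t_i^q$, we see that the coaction on $k(X_e)$ preserves $\bar R\cap k(X_e)$.
\end{proof}

The line bundle $\sigma^*H$ is $a$-ample, since $Z$ is finite over $X\times A$. So
\[
Z=\Proj_A\bigoplus_{m\ge0}\cE_m,\qquad\cE_m:=a_*\sigma^*H^m,
\]
and this graded algebra is finitely generated. By Lemma~\ref{lem:seidenberg}, its pullback to $A_e$ is $\widehat G_e$-equivariant. We use this through the following observation.

\begin{Lemma}\label{lem:ideal}
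Let $J\subset\cO_A$ be a nonzero coherent ideal whose pullback to $A_e$ is $\widehat G_e$-invariant for every $e$. Then $J=\cO_A$.
\end{Lemma}

\begin{proof}
If the subscheme defined by $J$ contains a closed point, then it contains all Frobenius neighborhoods of that point. So $J=0$ by Krull's intersection theorem.
\end{proof}

Applied to Fitting ideals, the lemma shows that every $\cE_m$ is locally free. The algebra $\cE_0$ is generically \'etale, since $a$ is smooth on $U$. Applied to its discriminant, the lemma shows that $\Spec\cE_0\to A$ is \'etale. This is an isogeny along which $a$ lifts, so $\cE_0=\cO_A$. In particular, $k(A)$ is algebraically closed in $k(X)$.

\subsection{Construction of the torus}

\begin{Proposition}\label{prop:torus}
The morphism $a:U\to A$ is a torsor under a torus of dimension $d$.
\end{Proposition}

\begin{proof}
The subgroup $D(\widehat N/qN)\subset\widehat G_e$ acts trivially on $A_e$. So it grades the pullback of $\cE_m$ by the elements of $\widehat N/qN$ lying over $m\in\ZZ$. These gradings refine one another as $e$ grows, and the number of nonzero pieces is bounded by the rank. Hence there is a finite set $\Sigma_m\subset\widehat N$ such that
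\begin{equation}\label{eq:weights}
\cE_m=\bigoplus_{\nu\in\Sigma_m}L_\nu
\end{equation}
on $A_e$ for $e\gg0$, with all $L_\nu$ nonzero. The group $\pi$ permutes the summands through its action on $\widehat N$.

Choose $m>0$ such that $H^m$ is very ample. Then $k(X_e)$ is generated over $k(A_e)$ by ratios of homogeneous rational sections of $\cE_m$. Since $D(N/pN)$ acts faithfully on this field, the differences of elements of $\Sigma_m$ generate $N/pN$. So they generate $N$ as a $\ZZ_p$-module. An element of $\pi$ fixing $\Sigma_m$ pointwise therefore acts trivially on $\widehat N$. Thus $\pi$ acts on $\widehat N$ through a finite group of matrices congruent to $1$ modulo $p^2$. Such a group is trivial. Consequently, \eqref{eq:weights} descends to $A$ for every $m$.

The set $\Sigma=\bigcup_m\Sigma_m$ is a finitely generated monoid. Let $\widehat M\subset\widehat N$ be the lattice it generates, and put $M=\widehat M\cap N$. Since $M$ spans $N$ over $\ZZ_p$, the rank of $\widehat M$ is at least $d+1$.

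The generic stalk of $\bigoplus_m\cE_m$ is an $\widehat M$-graded domain of transcendence degree $d+1$ over $k(A)$. Let $E_0\subset k(X)$ be its field of homogeneous fractions of degree zero. Homogeneous elements with linearly independent degrees are algebraically independent over $E_0$. So $\widehat M$ has rank exactly $d+1$, and $E_0$ is algebraic over $k(A)$, hence equal to it. It follows that $M\otimes\ZZ_p=N$ and that every $L_\nu$ is a line bundle.

The multiplication maps $L_\nu\otimes L_{\nu'}\to L_{\nu+\nu'}$ are nonzero and equivariant. By Lemma~\ref{lem:ideal} they are isomorphisms. So $L_{\nu-\nu'}:=L_\nu L_{\nu'}^{-1}$ is a well-defined sheaf of homogeneous fractions for every $\nu-\nu'\in\widehat M$. Choosing local generators for a basis of $\widehat M$ identifies $\bigoplus_m\cE_m$ with $\cO_A[\Sigma]$, locally on $A$. Thus $Z\to A$ is a locally trivial bundle of toric varieties for the torus $T=D(M)$. Its open orbits form the $T$-torsor
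\[
P=\Spec_A\bigoplus_{\nu\in M}L_\nu.
\]
Every point of $Z\setminus P$ is fixed by a nontrivial subtorus. But the Frobenius kernel of $T$ is $D(N/pN)\subset G_1$, which acts freely on $U_1=U$. Therefore $U\subset P$.

To prove equality, let $\Theta$ be an ample line bundle on $A$. Since $\sigma^*H$ is big, some $\sigma^*H^m\otimes a^*\Theta^{-1}$ has a nonzero section. So $L_{\nu_0}\otimes\Theta^{-1}$ is effective for some $\nu_0\in\Sigma_m$. Effective divisors on $A$ are nef, so $L_{\nu_0}$ is ample. The map $a^*L_{\nu_0}\to\sigma^*H^m$ is an isomorphism over $P$. Hence every integral complete curve $C\subset Z$ meeting $P$ satisfies
\[
m\,\sigma^*H\cdot C\ge a^*L_{\nu_0}\cdot C.
\]
If $\sigma$ contracted $C$, then $a$ would contract it too. This is impossible, as $Z$ is finite over $X\times A$. So $\sigma|_P$ is quasi-finite, and it is an open immersion by Zariski's main theorem. Since $P$ is smooth, we get $P\subset X_{\reg}=U$.
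\end{proof}

\begin{Lemma}\label{lem:sing}
If $d>0$, then $\dim X_{\sing}\ge(n-1)/2$.
\end{Lemma}

\begin{proof}
Each nonzero proper face $\Phi$ of the cone spanned by $\Sigma$ defines a subvariety
\[
Z_\Phi=\Proj_A\bigoplus_{\nu\in\Sigma\cap\Phi}L_\nu\subset Z\setminus U,
\]
and $\sigma(Z_\Phi)\subset X_{\sing}$. If $\Phi$ is a ray, then $Z_\Phi\simeq A$, and for sufficiently divisible $\nu\in\Phi$ the bundle $L_\nu$ is the restriction of a power of $\sigma^*H$. It follows that $L_\nu$ is semiample for every $\nu\in\Sigma$.

Take a facet $\Phi$ and an extremal ray $\Phi'\not\subset\Phi$. Choose $\nu,\nu'\in\Sigma$ in their relative interiors. Then $\nu+\nu'$ is interior to the cone, so $l(\nu+\nu')-\nu_0$ lies in the cone for $l\gg0$. Hence $L_\nu\otimes L_{\nu'}$ is ample, and $\kappa(L_\nu)+\kappa(L_{\nu'})\ge\dim A$. The dimension of $\sigma(Z_\Phi)$ is the Iitaka dimension of $\sigma^*H|_{Z_\Phi}$, which is at least $d-1+\kappa(L_\nu)$. Similarly, $\dim\sigma(Z_{\Phi'})=\kappa(L_{\nu'})$. These two dimensions add up to at least $n-1$.
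\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main1}]
Condition (2) of Theorem~\ref{thm:level} for a given $e$ implies the same condition for all smaller $e$. So (1) and (2) are equivalent. They imply (3) by Proposition~\ref{prop:torus}.

Assume (3). Write $a:P=Y_{\reg}\to A$ for the torsor, and $a_*\cO_P=\bigoplus_{\nu\in M}L_\nu$ for its weight decomposition. Let $\nu$ run through representatives of $M/qM$. The natural map
\[
\bigoplus_\nu a^*F^e_*L_\nu\longrightarrow F^e_*\cO_P
\]
is an isomorphism, as one checks on open subsets trivializing the torsor. Since $a^*L_\nu$ is trivial, we obtain
\[
F^{e*}F^e_*\cO_P\simeq a^*\bigoplus_\nu\bigl(F^{e*}F^e_*L_\nu\otimes L_\nu^{-1}\bigr).
\]
The $I$-adic filtration exhibits each summand as an iterated extension of trivial bundles on $A$, so the sum is numerically flat. By Theorem~\ref{thm:langer}(2), the bundle $F^e_*\cO_P$ is weakly flat. Thus $Y$ satisfies condition (2) of Theorem~\ref{thm:level} for every $e$, and so does $X$. This proves (2).

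It remains to prove the last assertion. The strongly $F$-regular case follows from Theorem~\ref{main2}. In the other two cases let $Y$ be the cover constructed in this section, and suppose that its torus is nontrivial. Then $Y$ is birationally ruled, so $X$ is uniruled. Moreover, $Y_{\sing}$ maps into $X_{\sing}$ by purity, so $\dim X_{\sing}\ge(n-1)/2$ by Lemma~\ref{lem:sing}. Hence in both cases the torus is trivial and $Y=A$.
\end{proof}

\begin{Example}\label{ex:join}
Let $C_1=\{f_1=0\}$ and $C_2=\{f_2=0\}$ be ordinary smooth plane cubics, and let
\[
X=\{f_1(x_0,x_1,x_2)=f_2(y_0,y_1,y_2)=0\}\subset\PP^5
\]
be their join. It is a normal threefold with singular locus $C_1\sqcup C_2$, and it is $F$-split by Fedder's criterion. Its regular locus is the $\Gm$-torsor over $C_1\times C_2$ associated with $\cO(1,-1)$. So $X$ satisfies the conditions of Theorem~\ref{main1}.

Scaling the $y_i$ gives a faithful action of $\mu_q$ on $X$ preserving $\cO_X(1)$, for every $q$. Infinitesimal actions lift to quasi-\'etale covers. On an abelian variety they are actions by translations, and the translations preserving an ample line bundle form a finite group scheme. Hence no quasi-\'etale cover of $X$ is an abelian variety.
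\end{Example}

\end{document}
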